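# Exact phase diagram of a coupled ferromagnet–spin glass system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, with full replica symmetry breaking, an infinite-range Ising ferromagnet coupled with strength $D$ to a Sherrington–Kirkpatrick spin glass. The replica-symmetric treatment of this system predicts a reentrant transition and a tricritical point, both in a region where that treatment is unstable. We prove that the reentrance is real and the tricritical point is not. At each temperature $T$ below the glass transition, the ferromagnet–spin glass boundary in the plane of the two mean couplings is entirely continuous if $\tanh^2(D/kT)\le 1/3$. Otherwise it changes order exactly once, at a critical end point where the jump of the magnetization stays finite. We obtain the continuous part in closed form and prove that it is the whole boundary, at all temperatures, in an explicit range of couplings. As a result, the cooling sequence paramagnet–spin glass–ferromagnet–spin glass occurs for every $D>0$. The tricritical point is also absent for a ferromagnetic film of any finite thickness. The proofs use a nonlinear bound on the magnetization of the spin glass that is uniform in temperature.

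## I. INTRODUCTION

When a ferromagnet (FM) touches a differently ordered magnet, it can acquire an exchange bias, and each material can induce its own order in the other [1]. The case where the second material is a spin glass (SG) has drawn attention because of its unusual exchange bias [2]. A basic equilibrium question is which of the two orders prevails near the interface.

Izadi and Sepehrinia [3] studied this question by coupling an infinite-range Ising model to a Sherrington–Kirkpatrick (SK) model [4]. They solved the replica-symmetric (RS) equations numerically. On the boundary between the two ordered phases they found reentrance and a first-order segment that starts at a tricritical point. They also showed that this boundary lies on the unstable side of the de Almeida–Thouless (AT) line [5], so its true shape and order remained open. In the SK model alone, replica symmetry breaking removes the RS reentrance [6].

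Much more is now known about the SK model itself. Its free energy is given by the Parisi formula [7], and Chen [8] included a ferromagnetic mean coupling. Dey and Kang [9] expressed the ferromagnetic boundary through the free energy gained in a field. Building on Lopatto's proof of full replica symmetry breaking [10], Pei proved that this boundary is vertical [11]. The same paper gives computer-assisted proofs of reentrance for $p$-spin models and a decorated lattice. Pei also proved [12] the singular small-field law that goes back to Parisi and Toulouse [13].

These results do not decide the coupled problem. There the FM acts on the glass through a saturating field, and its own entropy can favor a jump. One must compare all values of the magnetization, at temperatures down to zero.

We make this comparison without solving the Parisi equations. We reduce the free energy to a maximization over one variable and control it with two tools: a bound on the SK magnetization, Eq. (5), and a monotonicity property in the mean coupling, Eq. (21). The results taken from earlier work are stated in Sec. II, and no numerical solution is used.

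## II. MODEL

The Hamiltonian of Ref. [3] is

$$
\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\frac{J_I}{N}\sum_{i<j}\tau_i\tau_j-D\sum_i\sigma_i\tau_i , \tag{1}
$$

where $\sigma_i,\tau_i=\pm1$ and the $J_{ij}$ are independent Gaussians with mean $J_0/N$ and variance $J^2/N$. We take $J_I>0$, $D>0$ and any real $J_0$. In units $J=k=1$ we write

$$
\beta=1/T,\qquad \hat T=\max(1,T),\qquad d=\beta D,\qquad t=\tanh d,\qquad \epsilon=1-t^2 .
$$

### A. The SK model in a field

Let $-\phi(H)$ be the free energy per spin of the SK model with $J_0=0$ in a field $H$. The limit exists almost surely, and [7]

$$
\phi(H)=\min_\mu\Big\{\Phi_\mu(0,H)-\frac\beta2\int_0^1 q\,\mu([0,q])\,dq\Big\}. \tag{2}
$$

Here $\mu$ runs over probability measures on $[0,1]$, and

$$
\partial_q\Phi_\mu+\tfrac12\big[\partial_y^2\Phi_\mu+\beta\mu([0,q])(\partial_y\Phi_\mu)^2\big]=0,\qquad \Phi_\mu(1,y)=T\ln 2\cosh\beta y .
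$$

Put $u=\partial_y\Phi_\mu$, $p(H)=\phi(H)-\phi(0)$ and $m=p'$. We use three known results.

(a) The functional in Eq. (2) is jointly continuous in $(T,H,\mu)$, the $y$-derivatives of $\Phi_\mu$ are bounded, and the minimizer $\mu_H$ is unique. The lowest point $q_0$ of its support is zero for $H=0$ [14]. For $H>0$ it is positive and satisfies $\mathbb E\,u(q_0,H+\sqrt{q_0}\,z)^2=q_0$, with $z$ a standard Gaussian (see Ref. [15], Sec. 2).

(b) Toulouse's identity holds (Ref. [11], Theorem 3.1, based on Ref. [10]; see Ref. [9] for $T\ge1$):

$$
\lim_{H\to0}2p(H)/H^2=1/\hat T . \tag{3}
$$

(c) For $T<1$ there is a constant $c_T>0$ such that (Ref. [12], Theorem 3)

$$
m(H)=H-c_TH^{7/3}(1+o(1)),\qquad H\downarrow0 . \tag{4}
$$

Result (c) is needed only for the critical exponent in Eq. (22).

In Appendix A we show that $m$ is continuous, that $m(H)/H$ is positive and strictly decreasing for $H>0$, and that

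$$
m(H)^2\le q_0\big(1-e^{-H^2/q_0}\big). \tag{5}
$$

We also derive two consequences. First, at every temperature,

$$
m(H)\le M(H):=\sqrt{1-e^{-H^2}},\qquad H-M(H)\ge\tfrac15\min(H,1)^3, \tag{6}
$$

and $H-M(H)$ is increasing. This gives $H^2/2-p(H)\ge H^4/20$ for $H\le1$, which improves the temperature-independent margin $H^6/1536$ of Ref. [11]. The fourth power matters here, because it competes with a quartic term coming from the FM. Second,

$$
\frac{H-m(H)}{H^3}\to\infty\qquad (H\downarrow0), \tag{7}
$$

uniformly for $T$ in compact subsets of $(0,1]$. At a fixed $T<1$ this also follows from Eq. (4), but we need the uniformity.

### B. Exact free energy

We first restore $J_0$ and place the $\sigma$ spins alone in a field $K$. For $J_0\ge0$ this step is a form of Chen's formula [8]. Since $p$ is differentiable, the Gärtner–Ellis theorem applies to the magnetization under the zero-field Gibbs measure, for almost every disorder. Varadhan's lemma then gives minus the free energy as

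$$
\phi(0)+\max_s\big[Ks+\tfrac12J_0s^2-p^*(s)\big], \tag{8}
$$

where $p^*$ is the Legendre transform of $p$. For $K>0$ a maximizer is nonnegative and obeys $K+J_0s\in\partial p^*(s)$. Therefore

$$
s=m(H),\qquad K=H-J_0m(H)=m(H)\Big[\frac{H}{m(H)}-J_0\Big],\qquad H>0 . \tag{9}
$$

The last expression is strictly increasing in $H$ wherever it is positive, so the maximizer $s(K)$ is unique. Equations (3) and (9) also show that $s(K)/K$ decreases strictly from the initial value

$$
\kappa=\frac{1}{\hat T-J_0}\quad(J_0<\hat T),\qquad \kappa=\infty\quad (J_0\ge\hat T). \tag{10}
$$

We write expression (8) as $\phi_0+W(K)$, where $W(K)=\int_0^{|K|}s$ and $\phi_0$ is its value at $K=0$. For $J_0<\hat T$ we have $\phi_0=\phi(0)$.

Next we decouple the $J_I$ term with a Gaussian field $h$ of weight $e^{-\beta Nh^2/2J_I}$. The sum over each $\tau_i$ gives

$$
2\cosh\beta(h+D\sigma_i)=2\cosh d\;e^{\beta[C(h)+K(h)\sigma_i]} .
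$$

With $x=\beta h$, $S=\sinh^2x$ and $w=1+\epsilon S$,

$$
C(h)=\frac T2\ln w,\qquad K(h)=T\operatorname{artanh}(t\tanh x),\qquad K'(h)=\frac tw . \tag{11}
$$

The finite-$N$ free energies of the $\sigma$ spins are 1-Lipschitz in $K$, so they converge uniformly on $|K|\le D$. Laplace's method now gives the free energy per site of the coupled system:

$$
-f=\phi_0+T\ln2\cosh d+\max_{h\ge0}V(h),\qquad V(h)=G(h)-\frac{h^2}{2J_I},\qquad G(h)=C(h)+W(K(h)). \tag{12}
$$

Up to a global spin flip, $h$ concentrates on the maximizers of $V$. Given $h$, the $\sigma$ magnetization concentrates at the unique maximizer of (8). Given $h$ and $\sigma$, the $\tau_i$ are independent with means $C'(h)+K'(h)\sigma_i$. The magnetizations of the SK and Ising subsystems are therefore

$$
m_s=s(K(h)),\qquad m_i=G'(h)=h/J_I . \tag{13}
$$

### C. Limiting cases

For $D\to0$ we have $K\to0$ and $G\to T\ln\cosh\beta h$, which is the Curie–Weiss model. For $D\to\infty$ we have $C\to0$ and $K\to h$. Equations (9) and (13) then give $m_s=m_i=m((J_0+J_I)m_s)$, which is the SK model with mean coupling $J_0+J_I$.

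### D. Stability of the RS solution

The Parisi measure that enters Eq. (12) is $\mu_H$, with $H=K(h)+J_0m_s$. By Refs. [16], it is a point mass exactly when

$$
T^2\ge\mathbb E\operatorname{sech}^4\beta(H+\sqrt q\,z),
$$

where $q$ is the RS overlap. Otherwise its support is an interval [10,15]. This is the stability condition of Ref. [3], which is thus exact when evaluated at the global maximizer of $V$.

## III. PHASE DIAGRAMS

By Eq. (13), the two magnetizations vanish together. The system is ferromagnetic ($\mathbf F$) when $h=0$ does not maximize $V$. As in the SK model [9], this means $J_I>J_c$, where

$$
\frac1{J_c}=\sup_{h>0}r(h),\qquad r(h)=\frac{2G(h)}{h^2}. \tag{14}
$$

For $J_0\ge\hat T$ we get $J_c=0$, so from now on we assume $J_0<\hat T$. Then $r$ extends continuously to zero, with

$$
r(0)=\chi:=\beta\epsilon+\kappa t^2,
$$

and $r(h)\le2/h$ because $G'\le1$.

To find the order of the transition, let $h_*\ge0$ be the largest maximizer of $r$. It is also the largest maximizer of $V$ at $J_I=J_c$. If $h$ and $h'$ maximize $V$ at couplings $J_I<J_I'$, adding the two optimality inequalities gives $h'\ge h$. Limits of maximizers are maximizers, so $h\to h_*$ as $J_I\downarrow J_c$. The jump of $m_i$ is thus $h_*/J_c$, and

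$$
\text{the transition is first order}\iff \Delta(h):=G(h)-\tfrac12\chi h^2\ge0\ \text{ for some }h>0 . \tag{15}
$$

Otherwise it is continuous and occurs at $J_c=1/\chi$. With units restored, this reads

$$
\boxed{\ \frac1{J_c}=\frac{1}{kT\cosh^2(D/kT)}+\frac{\tanh^2(D/kT)}{\max(J,kT)-J_0}\ } \tag{16}
$$

The sign of $\Delta$ is governed by one identity. From Eq. (11) we have $wG'=\epsilon\sinh x\cosh x+ts$ and $\beta K=tx-t\epsilon\int_0^xS/w$. Also $\sinh x\cosh x-x=2\int_0^xS$. With $\eta=\kappa K-s(K)\ge0$ and $\rho=x\coth x$, these give

$$
w\,\Delta'(h)=\epsilon\int_0^xSB\,dx-t\eta,\qquad B=2-(\epsilon+\kappa Tt^2)(1+2\rho)-\frac{\kappa Tt^2}{w}. \tag{17}
$$

The first term is explicit and can favor a jump. The second is the nonlinear response of the glass, which opposes one. In Appendix B we prove that $\Delta'(h)<0$ for all $h>0$ if

$$
4\kappa Tt^2\ge3t^2-1, \tag{18}
$$

and also, at every temperature, if

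$$
0\le J_0<1\quad\text{and}\quad D\ge1-J_0 . \tag{19}
$$

Under either condition the transition is continuous and Eq. (16) is exact. Condition (18) holds in particular whenever $J_0\ge0$ and $T\ge1/2$.

*$\mathbf P$–$\mathbf F$ phase boundary.* For $T\ge1$ and $J_0\ge0$, the boundary with the paramagnet ($\mathbf P$) is therefore Eq. (16). It can be rearranged as $(\beta J_0-1)(\beta J_I-1)=\beta^2t^2J_IJ_0$. This is the instability line found in Ref. [3], and no first-order transition preempts it.

*$\mathbf P$–$\mathbf{SG}$ phase boundary.* Let $J_I<J_c$, so that $h\to0$, and let $R_\sigma$ and $R_\tau$ be the overlaps of two replicas. The conditional independence of the $\tau_i$ gives

$$
R_\tau-t^2R_\sigma\to0\quad\text{in probability}. \tag{20}
$$

The FM thus copies the whole overlap distribution of the glass, scaled by $t^2$. This extends the RS relation $q_i=t^2q_s$ of Ref. [3].

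The region $J_I<J_c$ is open, because $G$ is jointly continuous in $h$ and the parameters, and Eq. (17) gives $r\le\chi+O(h^2)$ locally uniformly. In this region $f$ depends on $J$ only through $\phi(0)$. Differentiating in $J$ and using convexity shows that the mean of $R_\sigma^2$ has the same limit as in the zero-field SK model, namely $\int q^2d\mu_0$ [17]. This is positive exactly for $T<1$. So the phase is $\mathbf{SG}$ for $T<1$ and $\mathbf P$ for $T\ge1$.

*$\mathbf F$–$\mathbf{SG}$ phase boundary.* Our main result is the following description, valid in the domain $0<T\le1$, $D>0$, $J_0<1$.

**(i)** *If $t^2\le1/3$, the transition is continuous for every $J_0$, and the magnetization has no jump inside $\mathbf F$.*

**(ii)** *If $t^2>1/3$, there is a finite number $J_E(T,D)<1-4Tt^2/(3t^2-1)$ such that the transition is continuous for $J_0>J_E$ and first order for $J_0\le J_E$. Equation (16) holds if and only if $J_0\ge J_E$.*

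**(iii)** *There is no tricritical point. On each compact subset of the domain, all first-order jumps across this boundary exceed a positive constant.*

**(iv)** *Every point where the order changes is a critical end point. At nearby parameters with a continuous transition, two ferromagnetic states coexist at some $J_I>J_c$. As the point is approached, this coupling tends to $J_c$, the smaller magnetization tends to zero, and the larger stays bounded away from zero.*

To see (i), note that Eq. (18) holds, and write

$$
\frac{G'(h)}h=\frac{C'(h)}h+\frac{s(K)}{K}\,\frac Kh\,K' .
$$

The three factors in the last term are positive and strictly decreasing. With $y=2x$, the quantity $h/C'$ is proportional to $y(\cosh y+\cosh2d)/\sinh y$. The ratios of the Taylor coefficients of its numerator and denominator are $1+\cosh2d,\,3,\,5,\dots$. For $t^2\le1/3$ we have $\cosh 2d\le2$, so these ratios are nondecreasing and the quotient increases. Hence $G'/h$ is strictly decreasing. Then $V$ has a single maximizer, which varies continuously.

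To see (iii), fix a compact set of parameters. Equation (9) gives $\eta=\kappa[H-m(H)]$ and

$$
K/(1+|J_0|)\le H\le(1+|J_0|\kappa)K .
$$

Since $K\sim th$, Eq. (7) gives $\eta/h^3\to\infty$ uniformly as $h\downarrow0$. The integral in Eq. (17) is $O(h^3)$. So there is an $h_0>0$ with $\Delta<0$ on $(0,h_0]$ throughout the set. Either $h_*=0$ or $h_*>h_0$, and in the second case the jump exceeds $\chi h_0$. Since also $h_*\le2/\chi$, criterion (15) shows that the first-order parameters form a closed subset of the domain.

To see (ii), differentiate Eq. (8) to get $\partial W/\partial J_0=s^2/2$. Since $\partial\kappa/\partial J_0=\kappa^2$ and $s<\kappa K\le\kappa th$,

$$
\frac{\partial\Delta(h)}{\partial J_0}=\tfrac12\big(s^2-\kappa^2t^2h^2\big)<0\qquad(h>0). \tag{21}
$$

The first-order values of $J_0$ therefore form a closed half-line $J_0\le J_E$, unless there are none. Condition (18) gives the upper bound on $J_E$. As $J_0\to-\infty$ we have $\kappa\to0$, so

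$$
\Delta(h)\to C(h)-\tfrac12\beta\epsilon h^2=\tfrac1{12}T\epsilon(3t^2-1)x^4+O(x^6).
$$

This is positive for small $x$, so the half-line is not empty. The limit is the mean-field ferromagnet in a random field $\pm D$, where the threshold $t^2=1/3$ was found by Aharony [18]. At $J_0=J_E$, continuity gives $\Delta\le0$, so $J_c=1/\chi$. For $J_0<J_E$, Eq. (21) makes $\Delta$ positive somewhere, so $J_c<1/\chi$.

To see (iv), let $\lambda_*$ be a point $(T,D,J_0)$ on the boundary of the first-order set. It belongs to that set, and by continuity its transition is at $J_*=1/\chi(\lambda_*)$. Let $\lambda\to\lambda_*$ through points with a continuous transition, and choose $h_0$ as above for a neighborhood of $\lambda_*$. Define $J_{12}(\lambda)$ as the supremum of the $J_I$ for which $V$ has a maximizer in $[0,h_0]$.

Since the transition at $\lambda$ is continuous, $J_{12}>J_c(\lambda)=1/\chi(\lambda)$. For any fixed $J_I>J_*$, all maximizers at $\lambda_*$ exceed $h_0$, and so do those at nearby $\lambda$. Hence $J_{12}\to J_*$. One-sided limits at $J_{12}$ give two maximizers with $0<h_1\le h_0\le h_2$. Any limit point of $h_1$ maximizes $V=\Delta$ at $(\lambda_*,J_*)$, and $\Delta<0$ on $(0,h_0]$. So $h_1\to0$, which proves (iv).

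*Critical exponent.* At a continuous transition with $T<1$, Eqs. (4) and (17) give $G'(h)=\chi h-c_T(\kappa t)^{10/3}h^{7/3}(1+o(1))$. Solving $G'(h)=h/J_I$ as $J_I\downarrow J_c$ yields

$$
m_i\sim\frac{\chi}{(\kappa t)^{5/2}}\left[\frac{J_c^{-1}-J_I^{-1}}{c_T}\right]^{3/4},\qquad \frac{m_s}{m_i}\to\frac{\kappa t}{\chi}. \tag{22}
$$

An arbitrarily weak contact with the glass thus changes the exponent of the FM from $1/2$ to $3/4$.

### A. Asymmetric distribution

*Low temperatures.* Fix $D$ and $J_0<1$. Let $W_0$ be the limit of $W$ as $T\to0$. The convergence is uniform, because the free energy and the ground-state energy per spin differ by at most $T\ln2$. Put $\ell=D-W_0(D)$. This is positive, since $W_0$ is 1-Lipschitz and $W_0\le\kappa K^2/2$. Then

$$
\lim_{T\to0}J_c=\min\{1-J_0,\;2\ell\}. \tag{23}
$$

At all sufficiently low temperatures, the transition is first order if $2\ell<1-J_0$ and continuous if $2\ell>1-J_0$.

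To prove this, note that Eq. (6) gives $\eta\ge cK^3$ for $K\le D$, with $c>0$ independent of $T$. For $h\le D/2$ we have $w\le2$ and $K\ge th/2$, so $t\eta\ge ct^4T^3x^3/8$. The first term of Eq. (17) is at most $2\epsilon xS\le8e^{-d}x^3$. Hence $r<\chi$ on $(0,D/2]$ at low $T$, and $\chi\to\kappa$.

For $h\ge D/2$, $r$ converges uniformly to $2G_0/h^2$, where $G_0=W_0(h)$ for $h\le D$ and $G_0=h-\ell$ for $h\ge D$. This limit is strictly below $\kappa$ on $[D/2,D]$ and at most $1/(2\ell)$ beyond $D$. Finally, $G\to G_0\ge h-\ell$ for every $h$, so $\lim r(2\ell)\ge1/(2\ell)$. These bounds give Eq. (23) and both statements about the order.

*Reentrant transition.* Assume Eq. (19), so that the system is in $\mathbf F$ exactly when $\chi>1/J_I$. For $\beta\le1$, the function $\chi=\beta+t^2\beta^2J_0/(1-\beta J_0)$ increases with $\beta$. For $\beta\ge1$, $\kappa=1/(1-J_0)$ is constant and

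$$
\chi=\kappa+(\beta-\kappa)\operatorname{sech}^2\beta D .
$$

The derivative has the sign of $1-2D(\beta-\kappa)\tanh\beta D$, which vanishes at a single point $\beta_m>\kappa$. So $\chi$ rises through the value $\kappa$ at $\beta=\kappa\ge1$, peaks at $\beta_m$, and decreases back toward $\kappa$. With $J_m=1/\chi(\beta_m)<1-J_0$, the complete list of cooling sequences is:

| Ising coupling | Phases on cooling |
|---|---|
| $J_I\le J_m$ | $\mathbf P$–$\mathbf{SG}$ |
| $J_m<J_I<1-J_0$ | $\mathbf P$–$\mathbf{SG}$–$\mathbf F$–$\mathbf{SG}$ |
| $J_I\ge1-J_0$ | $\mathbf P$–$\mathbf{SG}$–$\mathbf F$ or $\mathbf P$–$\mathbf F$ |

For any $D>0$, condition (19) holds on an interval of $J_0$. Reentrance therefore occurs on an open set of $(J_0,J_I)$ for every $D>0$. Its origin can be read from $\chi$. The susceptibility of the glass is frozen at $\kappa$, while flips of $\tau_i$ against $\sigma_i$ add a Curie response that grows on cooling and dies out for $T\ll D$.

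Reentrance also holds for the values $D=J_I=1/2$ used in Ref. [3]. Take $J_0=0.47$. For $0.53\le T<1$, Eq. (16) is exact and gives $J_c\ge0.53$, so the phase is $\mathbf{SG}$. At $T=1/3$ we have $\chi>2.08$, so the phase is $\mathbf F$. Since $W_0(1/2)\le\kappa/8<1/4$, Eq. (23) gives $\mathbf{SG}$ again at low temperature.

### B. Symmetric distribution

For $J_0=0$ and $T<1$, the boundary is

$$
J_c=\big[1+(\beta-1)\operatorname{sech}^2\beta D\big]^{-1} \tag{24}
$$

whenever $D\ge1$, or $T\ge1/2$, or $t^2\le1/3$. As $D\to\infty$ it becomes the vertical line of Refs. [6,11]. For $D=J_I=1$, the RS solution has a reentrant transition [3]. Equation (24) shows that this system is in fact ferromagnetic for all $0<T<1$. The true reentrant window at $D=1$ lies below $J_I=1$ and contains $0.92\le J_I<1$.

The order at low temperature changes at the unique $D_*$ with $\ell(D_*)=1/2$. It is unique because $W_0$ has slope at most $M<1$. We can show that

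$$
0.6<D_*<0.8 .
$$

Equation (6) gives $W_0(0.8)\le0.32-0.8^4/20<0.3$, which is the upper bound. For the lower bound, the zero-field ground-state energy per spin is at least its RS value $-\sqrt{2/\pi}>-0.8$ [7]. Testing the fully aligned state then gives $W_0(1.6)\ge0.8$. Since $W_0(K)/K^2$ is nonincreasing, $W_0(0.6)\ge0.1125>0.1$.

For each $D<D_*$, the transition is first order at low $T$ and continuous for $T\ge1/2$. By (iv), a critical end point lies between. Similarly, in the $(D,J_I)$ plane at a low fixed temperature, the transition is first order at $D=1/2$ and continuous for small $D$ and for $D\ge1$. The RS diagram joins these regimes by a tricritical point and a triple point [3]. In the exact diagram every such junction is a critical end point.

### C. Thicker ferromagnetic films

Replace the FM by $L$ layers $\tau^1,\dots,\tau^L$, each with infinite-range coupling $J_I$. Let the energy of column $i$ be $-D\sigma_i\tau_i^1-D'\sum_a\tau_i^a\tau_i^{a+1}$, with $D'>0$. Summing over a column gives Eq. (12), up to its additive constant, with $h\in\mathbb R^L$, an even analytic $C$ and an odd analytic $K$. With $t'=\tanh\beta D'$ and $t_a=\partial_aK(0)=t\,t'^{\,a-1}$, the quadratic part of $G$ has the matrix

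$$
\chi_{ab}=\beta\big(t'^{\,|a-b|}-t_at_b\big)+\kappa\,t_at_b .
$$

Its entries are positive. So its largest eigenvalue $\chi$ is simple and has a positive eigenvector $e$.

Statement (iii) still holds. Let $h_\perp$ be the part of $h$ orthogonal to $e$. By Eq. (7), for any $A$ and all sufficiently small $h$,

$$
G(h)-\tfrac12\chi|h|^2\le-c_1|h_\perp|^2+c_2|h|^4-AK(h)^4,
$$

with $c_1,c_2>0$ independent of $A$. Outside a narrow double cone around $e$, the first term dominates. Inside it $|K|\ge c_3|h|$, and the last term dominates once $A$ is large. The left side is therefore negative for $0<|h|\le h_0$, uniformly on compact sets of parameters. This excludes arbitrarily small jumps.

In the $\mathbf{SG}$ phase, the argument for Eq. (20) gives the overlap $t_a^2R_\sigma$ in layer $a$. Glassy order thus decays exponentially into the film, over $1/(2|\ln t'|)$ layers.

## IV. CONCLUSIONS

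We obtained the exact free energy of the coupled Ising and SK models and classified the order of the $\mathbf F$–$\mathbf{SG}$ transition. Reentrance survives replica symmetry breaking for every $D>0$, although the RS solution misplaces it. First-order transitions and the coexistence of two ferromagnetic states survive as well.

The tricritical point does not survive. It would require the quartic Landau coefficient to pass through zero, and Eq. (7) shows that this coefficient is infinite throughout the glass phase. The order changes at critical end points instead.

On the continuous part, the boundary is the elementary expression (16). On the first-order part it is given by Eq. (14), and evaluating it, or $J_E$, requires the Parisi free energy in a finite field. We have not counted the jumps that may occur deep inside $\mathbf F$ or located the critical points where they end.

## APPENDIX

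### A. Bounds on the SK magnetization

The function $\phi$ is convex. It lies below the smooth function obtained by freezing $\mu=\mu_H$ in Eq. (2), and touches it at $H$. So $\phi$ is continuously differentiable, and $m(H)=u(0,H)$ with $\mu=\mu_H$.

The concavity of $u$ for $y>0$ is known (see, e.g., Ref. [15]), and we recall the reason. For any $\mu$, the odd function $g=\partial_y^2u$ satisfies

$$
\partial_qg+\tfrac12\partial_y^2g+\beta\mu([0,q])\,\big(u\,\partial_yg+3g\,\partial_yu\big)=0,
$$

and $g(1,y)<0$ for $y>0$. The Feynman–Kac formula for the diffusion killed at $y=0$ gives $g(0,y)<0$ for $y>0$. Hence $u(0,y)/y$ is strictly decreasing, which means that $\Phi_\mu(0,H)$ is strictly concave in $H^2$. An attained minimum of strictly concave functions is strictly concave. So $m(H)/H$ is strictly decreasing and, being nonnegative, is positive.

Now let $H>0$ and $\mu=\mu_H$. On $[0,q_0)$ the Parisi equation is the heat equation, so $m=\mathbb E\,u(q_0,X)$ with $X=H+\sqrt{q_0}\,z$. We use a symmetrization familiar from the Nishimori line [19]. Given $|X|$, the sign of $X$ has mean $\tanh(H|X|/q_0)$. Since $u$ is odd,

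$$
m=\mathbb E\big[u(q_0,X)\tanh(HX/q_0)\big].
$$

The Cauchy–Schwarz inequality and result (a) give $m^2\le q_0\,\mathbb E\tanh^2(HX/q_0)$. The variable $HX/q_0$ is Gaussian, with mean and variance both equal to $\gamma=H^2/q_0$. Shifting its mean to zero and applying Jensen's inequality gives

$$
\mathbb E\operatorname{sech}^2(HX/q_0)=e^{-\gamma/2}\,\mathbb E\operatorname{sech}(\sqrt\gamma z)\ge\frac{e^{-\gamma/2}}{\mathbb E\cosh(\sqrt\gamma z)}=e^{-\gamma}.
$$

This proves Eq. (5). Its right side increases with $q_0\le1$, so $m\le M$.

We have $M'\le1$, because $1-e^{-a}\ge ae^{-2a}$. For $a=H^2\le1$, the Taylor bound on $1-e^{-a}$ through fifth order gives

$$
a\Big(1-\frac a5\Big)^2-(1-e^{-a})\ge a^2\Big(\frac1{10}-\frac{19a}{150}+\frac{a^2}{24}-\frac{a^3}{120}\Big).
$$

The last bracket decreases on $[0,1]$ to the value $1/150$. This proves Eq. (6).

Finally, let $(T_n,H_n)\to(T,0)$ with $T>0$. By continuity and uniqueness, the minimizers converge weakly to the zero-field Parisi measure. Its support contains zero, so $q_0\to0$. Thus, for any $\delta>0$, we have $q_0\le\delta$ for small $H$, uniformly on compact sets of temperatures. Equations (5) and (6) then give

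$$
m(H)\le\sqrt\delta\,M(H/\sqrt\delta)\le H-\frac{H^3}{5\delta}\qquad(H^2\le\delta),
$$

which proves Eq. (7).

### B. Conditions for a continuous transition

*Condition (18).* By Eq. (17) it suffices to show that $B<0$ for $x>0$. If $\epsilon\ge2/3$, this follows from $\rho>1$. Otherwise, since $B$ decreases with $\kappa$, we may set $\kappa Tt^2=a:=(2-3\epsilon)/4$. Then

$$
B=a\,\frac{\epsilon S}{w}-\Big(1+\frac\epsilon2\Big)(\rho-1).
$$

With $y=\tanh x$,

$$
\frac{\epsilon S}{w}=\sum_{n\ge1}\epsilon(1-\epsilon)^{n-1}y^{2n},\qquad \rho-1=\sum_{n\ge1}\frac{y^{2n}}{2n+1}.
$$

Since $a\le(1-\epsilon)/2$,

$$
a\epsilon(1-\epsilon)^{n-1}\le\tfrac12\epsilon(1-\epsilon)^n\le\frac1{2n+2}<\frac1{2n+1}.
$$

So $B<0$ term by term.

*Condition (19).* Here $\kappa T\ge1$ if $T\ge1$, and $\kappa T\ge1/d$ if $T<1$. Condition (18) holds whenever $\kappa T\ge1/2$. We may therefore assume $T<1$ and $d>2$, so that $t^2>0.929$.

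We first bound $\eta$ from below. Since $J_0\ge0$, we have $H=K+J_0s\le\kappa K$, and so $s\le M(\kappa K)$. Also $\kappa K\ge K/D$ and $K/D<1$. Equation (6) gives

$$
\eta\ge\tfrac15(K/D)^3 . \tag{B1}
$$

Next put $v=d-\rho$, which decreases from $d-1>1$ as $x$ grows. We have $\ln2\cosh x\le x+e^{-2x}\le\rho$ and $\epsilon\le4e^{-2d}$. Using $S=(x/\rho)^2\cosh^2x$, we obtain

$$
\epsilon S\le\frac{x^2}{\rho^2}e^{-2v}\le e^{-2v}. \tag{B2}
$$

Since $\kappa T\ge1/d$ and $\epsilon+t^2/d\ge1/d$,

$$
B\le\frac1d\Big[2v-1-\frac{t^2}{1+e^{-2v}}\Big].
$$

The bracket increases with $v$, and $t^2/(1+e^{-7/4})>3/4$. Let $x_1$ be the point where $v=7/8$. Then $B<0$ for $x\ge x_1$, and $B\le(2v-7/4)/d$ for $x\le x_1$.

For $x\le x_1$, Eq. (B2) and $d/\rho\le1+v$ give

$$
\epsilon SB\le\frac{x^2}{d^3}\,(1+v)^2\Big(2v-\frac74\Big)e^{-2v}\le0.41\,\frac{x^2}{d^3}.
$$

In the last step, the function of $v$ is largest at $v=(11+\sqrt{249})/16$, where it equals $0.401\ldots$. Integrating,

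$$
\epsilon\int_0^xSB\,dx\le0.137\,(x/d)^3 . \tag{B3}
$$

In the same range $\epsilon S\le e^{-7/4}<0.174$. Also $\int_0^xS\le xS/3$, because $S/x^2$ increases. Hence $\beta K\ge tx(1-\epsilon S/3)\ge0.942\,tx$, and

$$
\tfrac15t\,(K/D)^3\ge\tfrac15(0.929)^2(0.942)^3(x/d)^3>0.144\,(x/d)^3 . \tag{B4}
$$

By Eqs. (B3) and (B4),

$$
\epsilon\int_0^xSB\,dx<\tfrac15t\,(K/D)^3
$$

for $0<x\le x_1$. Beyond $x_1$ the left side decreases and the right side increases, so the inequality holds for all $x>0$. With Eqs. (17) and (B1), this gives $\Delta'(h)<0$ for all $h>0$.

## References

[1] P. K. Manna and S. M. Yusuf, Phys. Rep. **535**, 61 (2014).

[2] M. Ali *et al.*, Nat. Mater. **6**, 70 (2007).

[3] F. Izadi and R. Sepehrinia, *Magnetic proximity in a coupled Ferromagnet-Spin glass system*, arXiv:2306.15426.

[4] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

[5] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

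[6] G. Toulouse, J. Physique Lett. **41**, L447 (1980).

[7] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979); F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Talagrand, Ann. Math. **163**, 221 (2006).

[8] W.-K. Chen, Ann. Inst. H. Poincaré Probab. Stat. **50**, 63 (2014).

[9] P. S. Dey and T. Kang, *Fluctuations of the free energy of the Sherrington-Kirkpatrick model with ferromagnetic interaction*, arXiv:2608.25362.

[10] P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.

[11] Y. R. Pei, *Vertical and reentrant ferromagnetic boundaries below the Nishimori point*, arXiv:2609.37479.

[12] Y. R. Pei, *Upper deviations of the Sherrington-Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures*, arXiv:2610.06480.

[13] G. Parisi and G. Toulouse, J. Physique Lett. **41**, L361 (1980).

[14] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015); Commun. Math. Phys. **335**, 1429 (2015).

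[15] P. Lopatto, *Parisi measure of the Sherrington-Kirkpatrick model with external field*, arXiv:2610.00127.

[16] F. L. Toninelli, Europhys. Lett. **60**, 764 (2002); P. Lopatto, *Replica symmetry up to the de Almeida-Thouless line in the Sherrington-Kirkpatrick model*, arXiv:2604.11921.

[17] D. Panchenko, Electron. Commun. Probab. **13**, 241 (2008).

[18] A. Aharony, Phys. Rev. B **18**, 3318 (1978).

[19] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).
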